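\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\begin{document}

\title{Iitaka dimensions of Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Iitaka dimension of every Schubert class on every product of
Grassmannians. It is an integer on a single Grassmannian but not in general: the
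product of a line and a plane in $\PP^2\times\PP^3$ has Iitaka dimension $12/5$.
This disproves Lehmann's conjecture that the Iitaka dimension of a cycle class
is an integer.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety and let $\alpha$ be the numerical class
of an effective cycle of codimension $c>0$. The \emph{mobility count}
$\mc(\alpha)$ is the largest $N$ such that $N$ general points of $X$ lie on an
effective cycle of class $\alpha$ (\cite{L1}). The \emph{Iitaka dimension} of
$\alpha$ is
$$\kappa(\alpha)=c\cdot\sup\Big\{r\ge0\ \Big|\ \limsup_{d\to\infty}
\frac{\mc(d\alpha)}{d^{\,r}}>0\Big\}.$$
Lehmann introduced this invariant in \cite{L2} and conjectured that, as for
divisors, it is always an integer. Part of his evidence was its computation for
the Schubert classes on the Grassmannians $Gr(2,n)$.

Let $V=\BC^n$. For a partition $\lambda$ with at most $k$ parts, each at most
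$n-k$, let $\sigma_\lambda$ be the class of the Schubert variety
$$\{E\in Gr(k,V)\mid \dim(E\cap V_{n-k+i-\lambda_i})\ge i \text{ for all } i\}.$$
It has codimension $|\lambda|$. If the only irreducible representatives of
multiples of $\sigma_\lambda$ are Schubert varieties, then $\sigma_\lambda$ is
called \emph{Schur rigid}, and $\kappa(\sigma_\lambda)=|\lambda|$. The Schur
rigid classes are known by \cite{W}, \cite{B}, \cite{Ho}, \cite{RT} and
\cite{CR}; see \cite{LSY} and \cite{DL} for the rigidity of single members of
the flag and for other homogeneous spaces. For a class which is not rigid, the
Iitaka dimension depends on all the representatives of all its multiples, and
examples of non-Schubert representatives give only lower bounds.

In this paper we determine $\kappa(\sigma_\lambda)$ for all $k$, $n$ and
$\lambda$, and we disprove the conjecture. For $\lambda\neq\emptyset$ put
$$b(\lambda)=\begin{cases}
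k(n-k)&\text{if }\lambda=(1),\\
n-k&\text{if }\lambda=(p),\ p\ge2,\\
k&\text{if }\lambda=(1^q),\ q\ge2,\\
pq=|\lambda|+1&\text{if }\lambda=(p^{q-1},p-1),\ p,q\ge2,\\
|\lambda|&\text{otherwise.}
\end{cases}$$

\begin{mainthm}
{\rm(1)} On $Gr(k,n)$ we have $\kappa(\sigma_\lambda)=b(\lambda)$.

{\rm(2)} Let $\alpha=\sigma_{\lambda^1}\times\cdots\times\sigma_{\lambda^r}$ be
a Schubert class of codimension $c>0$ on a product of Grassmannians. Then
$$\kappa(\alpha)=\frac c\theta,\qquad\text{where}\quad
\theta=\min\Big\{1,\ \sum_{\lambda^i\ne\emptyset}
\frac{|\lambda^i|}{b(\lambda^i)}\Big\}.$$
In particular $\kappa(\sigma_1\times\sigma_1)=12/5$ on $\PP^2\times\PP^3$, so
the Iitaka dimension of a cycle class need not be an integer.
\end{mainthm}

The case $k=2$ of (1) is Lehmann's. The counterexample itself is elementary
(Example \ref{counter}), and most of the work goes into (1).

The proof has a geometric part and a counting part. The geometric part uses the
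idea by which Hong proved the rigidity of singular Schubert varieties in
\cite{Ho}. The homology class of a subvariety imposes a differential system on
its tangent spaces, the system forces a foliation by smaller Schubert varieties,
and the problem passes to the space of leaves in another Grassmannian. In
\cite{Ho} the space of leaves is again rigid. Here we let it move. We show that
a representative of $d\sigma_\lambda$ either lies in a proper subvariety
depending on a bounded number of parameters, or is swept out by Schubert
varieties of codimension $b(\lambda)$, with a space of leaves whose degree is
comparable to $d$ (Section 3).

In the counting part we enclose the space of leaves in a larger variety which
depends on few parameters, and whose leaves still miss a general point. This
bounds $\mc(d\sigma_\lambda)$ from above, and complete intersections give a
lower bound of the same order (Section 4).

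\section{Mobility and differential systems}

\subsection{Fields of definition}

From now on $X$ is a product of Grassmannians, with its usual structure over
$\BQ$. The letter $C$ denotes positive constants which depend only on $X$. We
call $x_1,\dots,x_N\in X$ \emph{independent} if the field they generate has
transcendence degree $N\dim X$. Independent $N$-tuples are Zariski dense in
$X^N$.

\begin{defn}
For a closed subset $Y\subsetneq X$, let $\tau(Y)$ be the least transcendence
degree of a subfield of $\BC$ over which some closed set $W$ with
$Y\subset W\subsetneq X$ is defined. A subvariety $Y$ of $Gr(k,V)$ is
\emph{confined} if $\tau(Y)\le\tau_0$. Here $\tau_0$ depends only on $n$, and is
chosen large enough for the finitely many uses below.
\end{defn}

For instance, a subvariety of a proper Schubert variety is confined.

\begin{lem}\label{tau}
If $Y$ contains $N$ independent points, then $N\le\tau(Y)$.
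\end{lem}

\begin{proof}
Let $W$ be as in the definition, defined over a field $\Bbbk$ of transcendence
degree $\tau(Y)$. Adjoining a point of $W$ raises the transcendence degree by at
most $\dim X-1$. So $N\dim X\le\tau(Y)+N(\dim X-1)$.
\end{proof}

\subsection{Schur differential systems}

A subvariety $Y\subset Gr(k,V)$ is \emph{of type} $\lambda$ if it is irreducible
and $[Y]=d\sigma_\lambda$ for some $d\ge1$. The isomorphism
$Gr(k,V)\simeq Gr(n-k,V^*)$ replaces $\lambda$ by its conjugate; we refer to
this as \emph{duality}.

By Kleiman's theorem \cite{K}, a subvariety $Y\subset X$ meets a general
translate of a subvariety $S$ if and only if $[Y]\cdot[S]\ne0$. With
Poincar\'e duality this has two consequences. Every component of an effective
cycle of class $d\alpha$, where $\alpha$ is a Schubert class, has class a
multiple of $\alpha$. Moreover:
\begin{itemize}
\item[$(*)$] an irreducible $Y$ has class a multiple of that of a Schubert
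variety $\Sigma$ if and only if, for every Schubert variety $S$, a general
translate of $S$ meets $Y$ exactly when it meets $\Sigma$.
\end{itemize}

\begin{lem}\label{product}
An irreducible subvariety $Y$ of class
$d\,\sigma_{\lambda^1}\times\cdots\times\sigma_{\lambda^r}$ is a product
$Y_1\times\cdots\times Y_r$ with $[Y_i]=d_i\sigma_{\lambda^i}$ and
$d=d_1\cdots d_r$.
\end{lem}

\begin{proof}
Let $Y_i$ be the $i$-th projection of $Y$. A Schubert variety meets $Y_i$ if and
only if its inverse image meets $Y$. So $Y_i$ is of type $\lambda^i$ by $(*)$.
Then $Y\subset\prod Y_i$, and the two have the same dimension.
\end{proof}

For $Y\subset Gr(k,V)$, let $Y^-\subset Gr(k-1,V)$ be the set of hyperplanes of
members of $Y$, and let $Y^+\subset Gr(k+1,V)$ be the set of $(k+1)$-planes
containing a member of $Y$. Let $\lambda^-$ and $\lambda^+$ be obtained from
$\lambda$ by deleting the first row and the first column, respectively.

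\begin{lem}\label{transform}
If $Y$ is of type $\lambda$, then $Y^\pm$ is of type $\lambda^\pm$. If
$\lambda^\pm\ne\emptyset$, then $\tau(Y)\le\tau(Y^\pm)$.
\end{lem}

\begin{proof}
By duality it suffices to treat $Y^-$, which is irreducible. For a Schubert
variety the first assertion follows from the defining rank conditions. In
general, a translate $gS$ meets $Y^-$ if and only if $gS^+$ meets $Y$, and we
apply $(*)$. If $Y^-\subset W\subsetneq Gr(k-1,V)$, then $Y$ lies in the set of
$k$-planes all of whose hyperplanes belong to $W$. This is a proper closed set,
defined over the same field as $W$.
\end{proof}

At a smooth point $E$ of $Y$ we have $T_EY\subset\Hom(E,V/E)$, and the conormal
space $\CN_E$ is a subspace of $E\otimes E^\perp$. We need only the following
part of the Schur differential system of \cite{W} and \cite{B}.

\begin{lem}\label{schur}
Let $Y$ be of type $\lambda$, $c=|\lambda|$, and let $E$ be a smooth point. If
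$\lambda\ne(c)$, then no contraction $\CN_E\to E^\perp$ with an element of $E^*$
is injective. If $\lambda\neq(1^c)$, then no contraction $\CN_E\to E$ with an
element of $V/E$ is injective.
\end{lem}

\begin{proof}
If the contraction with $\phi\in E^*$ is injective, there is a $(k+c)$-plane
$F\supset E$ such that the linear space
$S=\{E'\mid\ker\phi\subset E'\subset F\}\simeq\PP^c$ meets $Y$ transversally at
$E$. All nearby translates of $S$ then meet $Y$. So
$\sigma_\lambda\cdot[S]\ne0$, and $\lambda=(c)$. The second assertion is dual.
\end{proof}

\section{Subvarieties of type $\lambda$}

\subsection{Foliation by Schubert varieties}

For a subspace $F$ of dimension $f=n-k-p+q$, the set
$$\Sigma_q(F)=\{E\in Gr(k,V)\mid\dim(E\cap F)\ge q\}$$
is a Schubert variety of type $(p^q)$. For a closed set $Z\subset Gr(f,V)$ put
$\Sigma_q(Z)=\bigcup_{F\in Z}\Sigma_q(F)$. We call the $\Sigma_q(F)$ the
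\emph{leaves} and $Z$ the \emph{space of leaves}.

\begin{exam}\label{families}
Let $Z$ be irreducible.

(1) For $f=q=k$ the leaves are points. If $Z$ is a hypersurface, then
$\Sigma_k(Z)=Z$ is of type $(1)$.

(2) Let $f=q=1$ and $\dim Z=n-k-p$ with $p\ge1$. A general $k$-plane through a
point of $Z\subset\PP V$ meets $Z$ nowhere else. Hence
$[\Sigma_1(Z)]=(\deg Z)\,\sigma_{(p)}$.

(3) Let $p,q\ge2$, $f=n-k-p+q$, and let $Z$ be a curve. We call $\Sigma_q(Z)$ a
\emph{scroll}. Duality takes scrolls to scrolls and exchanges $p$ and $q$. We
claim that
$$[\Sigma_q(Z)]=(\deg Z)\,\sigma_{(p^{q-1},p-1)}.$$
If $Z$ is a line $\{F_0\subset F\subset F_1\}$, then $\Sigma_q(Z)$ is the
Schubert variety $\Sigma_{q-1}(F_0)\cap\Sigma_q(F_1)$ of this type. Every curve
is homologous to a multiple of a line, so it remains to see that a general point
of a leaf lies on no other leaf. For this it is enough that
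$\Sigma_q(F)\cap\Sigma_q(F')$ have codimension at least $2$ in $\Sigma_q(F)$ for
all $F'\ne F$. Degenerating $F'$ by the stabilizer of $F$, we may assume that
$\dim(F\cap F')=f-1$. The intersection then lies in
$\Sigma_q(F\cap F')\cup\Sigma_{q+1}(F+F')$. These two sets are empty or have
codimensions $q$ and $p$ in $\Sigma_q(F)$.
\end{exam}

We begin with partitions having one row. For these the description goes back to
\cite{B}, and we prove it in a form which will be used again.

\begin{prop}\label{row}
If $Y$ is of type $(p)$ with $p\ge2$, then $Y=\Sigma_1(Z)$ for an irreducible
$Z\subset\PP V$ of dimension $n-k-p$.
\end{prop}

For a smooth point $[v]$ of $Z\subset\PP V$, let $\hat T_vZ\subset V$ be the
affine tangent space.

\begin{lem}\label{tangent}
Consider an irreducible algebraic family of triples $(E,[v],[u])$, where $E$ is
a smooth point of $Y$, $v\in E$, $u\in E^\perp$ and $v\otimes u\in\CN_E$. Let
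$Z\subset\PP V$ be the closure of the set of the points $[v]$. Then for a
general triple, $u$ vanishes on $\hat T_vZ$.
\end{lem}

\begin{proof}
Along an arc in the family we have $\dot v\equiv\dot E(v)$ modulo $E$. Thus
$u(\dot v)=\langle v\otimes u,\dot E\rangle=0$. At a general triple the vectors
$v$ and $\dot v$ span $\hat T_vZ$, by generic smoothness.
\end{proof}

\begin{lem}\label{leaves}
Let $Y$ be irreducible, and suppose that for general $E\in Y$ the space $\CN_E$
contains a subspace $v\otimes U$ with $v\ne0$ and $\dim U=2$. Then
$Y\subset\Sigma_1(Z)$ for an irreducible $Z\subset\PP V$ such that, with
$i=\dim Z-(n-k-2)$, either $i\le0$ or $\codim Y\ge i+2$. If $i=1$ and
$\codim Y=3$, then $Y$ is the closure of the set of all $k$-planes which contain
a line tangent to $Z$ at a smooth point.
\end{lem}

\begin{proof}
Choose an irreducible family of such triples $(E,[v],U)$ dominating $Y$, and let
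$Z$ be the closure of the set of the $[v]$. Then $Y\subset\Sigma_1(Z)$. By Lemma
\ref{tangent}, $U$ vanishes on $E+\hat T_vZ$ for a general triple. Hence
$$\dim\big((E/v)\cap(\hat T_vZ/v)\big)\ge i.$$
For $i\ge1$ this is a Schubert condition of type $(2^i)$ on
$E/v\in Gr(k-1,V/v)$. The pairs $([v],E)$ satisfying it, with $[v]$ a smooth
point of $Z$, form an irreducible variety of dimension
$$(n-k-2+i)+(k-1)(n-k)-2i=k(n-k)-2-i.$$
Its image in $Gr(k,V)$ contains a dense subset of $Y$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{row}]
Let $p=2$. By Lemma \ref{schur}, the contractions $\CN_E\to E$ form a linear
space of maps of rank at most one. They have no common kernel, so their images
lie in a common line $\BC v$, and $\CN_E=v\otimes U$. By Lemma \ref{leaves},
$Y\subset\Sigma_1(Z)$ with $\dim Z\le n-k-2$. A comparison of dimensions gives
the result.

Let $p\ge3$. By induction $Y^+=\Sigma_1(Z)$ with $\dim Z=n-k-p$. If some
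$E\in Y$ did not meet $Z$, the projection from $E$ would map $Z$ onto
$\PP(V/E)$, which has larger dimension. So $Y\subset\Sigma_1(Z)$, and equality
follows as before.
\end{proof}

\subsection{Fixed subspaces}

The next two lemmas produce a fixed subspace of $V$ which confines $Y$.

\begin{lem}\label{fixed}
Let $Y$ be of type $\lambda$, with $l\ge1$ and $\lambda_{l+1}>0$. Suppose that
every $E\in Y$ contains a member of an irreducible closed set
$Z\subset Gr(l,V)$ with
$$\dim Z\le l(n-k)-(\lambda_1+\cdots+\lambda_l).$$
Then $Y$ is confined.
\end{lem}

\begin{proof}
Let $Y'\subset Gr(k-l,V)$ be obtained by applying $Y\mapsto Y^-$ a total of $l$
times. It is a proper subvariety, of type $(\lambda_{l+1},\lambda_{l+2},\dots)$.
The set
$$P=\{(K,E')\in Z\times Y'\mid K\cap E'=0,\ K+E'\in Y\}$$
maps onto $Y$ with fibers of dimension at least $l(k-l)$. So
$$\dim P\ge k(n-k)-|\lambda|+l(k-l)\ge\dim Z+\dim Y',$$
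and $P$ is dense in $Z\times Y'$. For $(K,E')\in P$, the variety $Y'$ contains
$Gr(k-l,K+E')$. Let $F\subset V$ be the span of the members of $Z$. Fixing a
general $E'\in Y'$ and varying $K$, we obtain
$$T_{E'}Y'\supset\Hom\big(E',(F+E')/E'\big).$$
Since $Y'$ is proper, $F+E'\ne V$ for all $E'\in Y'$. If $\dim F\ge n-k+l$, this
places $Y'$ in a proper Schubert variety, and $Y$ is confined by Lemma
\ref{transform}. Otherwise $\Sigma_l(F)$ is a proper Schubert variety containing
$Y$.
\end{proof}

\begin{lem}\label{lift}
Let $p,q\ge2$ and let $\Gamma\subset Gr(n-k-p+q,V)$ be an irreducible curve. Let
$Y\subset Gr(k,V)$ be irreducible, and suppose that $Y^+\subset\Sigma_q(\Gamma)$
in $Gr(k+1,V)$. Then $Y$ is confined, or $Y\subset\Sigma_q(\Gamma)$ in
$Gr(k,V)$.
\end{lem}

\begin{proof}
Let $E\in Y\setminus\Sigma_q(\Gamma)$. If $E^+\supset E$ is a $(k+1)$-plane
and $\dim(E^+\cap F)\ge q$ with $F\in\Gamma$, then $\dim(E\cap F)=q-1$, and
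$E^+$ lies in the subspace $E+F$ of dimension $n-p+1<n$. Finitely many such
subspaces cannot account for all $E^+$. So $\dim(E\cap F)\ge q-1$ for infinitely
many, and hence for all, $F\in\Gamma$. Thus
$Y\subset\Sigma_q(\Gamma)\cup\Sigma_{q-1}(F)$ for any fixed $F\in\Gamma$, and
$\Sigma_{q-1}(F)$ is a proper Schubert variety.
\end{proof}

\subsection{The partition $(2,1)$}

\begin{prop}\label{twoone}
A subvariety of type $(2,1)$ is confined or is a scroll.
\end{prop}

We first list the possible conormal spaces.

\begin{lem}\label{conormal}
Let $E$ be a smooth point of a subvariety of type $(2,1)$. Then one of the
following holds, where $K\subset E$ and $U\subset E^\perp$ are subspaces and $v$
and $u$ are nonzero.
\begin{enumerate}
\item[(a)] $\CN_E$ contains $v\otimes U$ with $\dim U=2$, or $K\otimes u$ with
$\dim K=2$.
\item[(b)] $\CN_E$ is spanned by the tensors $v\otimes\iota v$, $v\in K$, where
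$\dim K=2$ and $\iota:K\to U$ is an isomorphism.
\item[(c)] In suitable bases, $\CN_E$ is the space of skew-symmetric
$3\times3$ matrices in $K\otimes U$, where $\dim K=\dim U=3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classification of linear spaces of maps of rank at most two
(\cite{EH}). Either, for some $i\in\{0,1,2\}$, all the maps send a fixed
subspace of codimension $i$ into a fixed subspace of dimension $2-i$, or the
space is that of the skew-symmetric $3\times3$ matrices, bordered by zeros.

By Lemma \ref{schur} this applies to the contractions $\CN_E\to E^\perp$, since
$\dim\CN_E=3$. The skew case gives (c), the case $i=1$ gives (a), and $i=2$ is
impossible because there is no common kernel. The case $i=0$ gives
$\CN_E\subset E\otimes U$ with $\dim U=2$. The same argument applies to the
contractions $\CN_E\to E$. So if (a) and (c) fail, $\CN_E$ is a hyperplane in
$K\otimes U$ with $\dim K=\dim U=2$. The bilinear form defining it has rank two,
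because rank one would give (a). This is (b).
\end{proof}

Cases (b) and (c) occur for the lines on a smooth quadric and for the Lagrangian
subspaces of $\BC^6$. We will also use the following observation.
\begin{itemize}
\item[$(**)$] An irreducible projective variety of dimension $z$ which contains
a two-dimensional family of linear spaces $\PP^{z-1}$ is itself linear.
\end{itemize}
Indeed, the members through a general point sweep out the variety, which is
therefore a cone with vertex at that point.

\begin{proof}[Proof of Proposition \ref{twoone}]
Let $Y$ be of type $(2,1)$. One case of Lemma \ref{conormal} holds on a dense
open subset of $Y$.

\medskip
{\bf Case (a).} By duality we may assume that $\CN_E\supset v\otimes U$. Take
$Z$ and $i\le1$ as in Lemma \ref{leaves}. If $i\le0$, then $Y$ is confined by
Lemma \ref{fixed} with $l=1$.

Let $i=1$, so that $\dim Z=n-k-1$ and $Y$ is the closure of the set of
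$k$-planes containing a tangent line of $Z$. Let $Z'\subset\PP V$ be the closure
of the union of the tangent spaces of $Z$. Every $(k-1)$-plane which meets a
tangent line belongs to $Y^-$, and $Y^-$ is a hypersurface. Hence
$\dim Z'\le n-k$. Let $\Gamma\subset Gr(n-k,V)$ be the closure of the set of the
spaces $\hat T_vZ$. Then $Y\subset\Sigma_2(\Gamma)$. If $\Gamma$ is a point, $Y$
is confined. If $\Gamma$ is a curve, $Y$ is the scroll $\Sigma_2(\Gamma)$. If
$\dim\Gamma\ge2$, then $(**)$ gives $Z'=\PP F$ with $\dim F=n-k+1$, and $Y$ lies
in the proper Schubert variety $\Sigma_2(F)$.

\medskip
{\bf Case (b).} The spaces $K$ and $U$ depend rationally on $E$. Let $\CL$ be
the closure of the family of lines $\PP K$, let $Z$ be their union, and put
$z=\dim Z$. By Lemma \ref{tangent} and continuity, for general $E$,
\begin{equation}\label{perp}
\iota v\text{ vanishes on }\hat T_vZ\text{ at every smooth point $[v]$ of $Z$ on }
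\PP K.
\end{equation}
In particular $Z\ne\PP V$. Since $K\subset E\subset U^\perp$, the pairs $(K,U)$
form a family of dimension at least
$$k(n-k)-3-(k-2)(n-k-2)=2n-7.$$
Fix a general $K$ and two smooth points $[v_1],[v_2]$ of $Z$ on $\PP K$. Then
$U$ is spanned by $\iota v_1$ and $\iota v_2$, and by \eqref{perp} each
$[\iota v_i]$ lies in a fixed $\PP^{n-z-2}$. Therefore
$$\dim\CL\ge 2n-7-2(n-z-2)=2z-3.$$
By a theorem of Segre (\cite{S}, \cite{Ro}), an irreducible variety of dimension
$z$ with a family of lines of dimension at least $2z-3$ is a linear space, or a
quadric in a $\PP^{z+1}$, or is swept out by a one-parameter family of linear
spaces $\PP^{z-1}$.

Suppose that $Z$ is linear or a quadric. The conormal variety of $Z$, which
consists of pairs $([v],[u])$, has dimension $n-2$. So the $k$-planes $E$ with
$v\in E\subset\ker u$ for such a pair form a closed set of dimension at most
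$$n-2+(k-1)(n-k-1)=k(n-k)-1.$$
This set contains $Y$ by \eqref{perp}, and it is defined over the same field as
$Z$. Hence $Y$ is confined.

In the remaining case, the second fundamental form of $Z$ at a general point
contains a nonzero quadric. This quadric vanishes on the direction of every line
in $Z$ through the point. It therefore vanishes on a hyperplane, and its zero
set is a union of hyperplanes. The lines of $\CL$ through the point form a
family whose components have dimension at least $z-2$, so each component is one
of these hyperplanes. Thus a general line of $\CL$ lies in a
$\PP^{z-1}\subset Z$. By $(**)$ there is an irreducible curve
$\Gamma\subset Gr(z,V)$ such that, for general $E$, we have $K\subset F$ and
$\PP F\subset Z$ for some $F\in\Gamma$. By \eqref{perp}, $U$ vanishes on $F$. So
$$\dim(E\cap F)\ge2,\qquad\codim(E+F)\ge2.$$
For fixed $F$ these conditions on $E$ have codimension at least
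$2(2+|n-k-z|)$. Since $\codim Y=3$, we get $z=n-k$ and $Y=\Sigma_2(\Gamma)$.

\medskip
{\bf Case (c).} We show that $Y$ is determined by a jet of bounded order. Let
$\CO$ be the orbit of $\CN_E$ under $GL(E)\times GL(V/E)$ in the Grassmannian of
$3$-planes of $E\otimes E^\perp$. Its tangent space $\CA$ at $\CN_E$ consists of
the maps
$$\CN_E\to(E\otimes E^\perp)/\CN_E,\qquad A\mapsto aA+Aa',$$
where $a$ and $a'$ are square matrices of sizes $k$ and $n-k$.

We claim that none of these maps has rank one. Put the skew matrices in the
upper left corner. The lower left and upper right blocks of $aA+Aa'$ are given
by cross products with fixed vectors, so as functions of $A$ they are zero or
have rank at least two. The upper left block modulo $\CN_E$ is the quadratic
form $x\mapsto\langle A,gx\wedge x\rangle$ on $\BC^3$, for a $3\times3$ matrix
$g$ determined by $a$ and $a'$. As a function of $A$, its rank is the dimension
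of the span of the bivectors $gx\wedge x$. If this span were a line, every
vector which is not an eigenvector of $g$ would lie in one plane. This is
impossible, since such vectors would be dense. The claim follows.

Put $T=T_EY$ and $T'=\CN_E^*$, and regard $\CA$ as a subspace of $\Hom(T,T')$.
The homogeneous polynomial maps $h:T\to T'$ with $dh(x)\in\CA$ for all $x$ have
degree at most some $s_0=s_0(n)\ge1$. This is the finite type criterion of
\cite{GQS}: these maps are dual to the graded module
$(\mathrm{Sym}\,T\otimes T'^*)/(\CA^\perp)$, whose support in $\PP T^*$ is empty
because $\CA$ has no element of rank one.

Take $E$ general, and identify an affine chart centered at $E$ with
$\Hom(E,V/E)\simeq T\oplus T'$. Near $E$ the variety $Y$ is the graph of a map
$y:T\to T'$. Translations of the chart come from $GL(V)$, so $dy(x)$ lies on the
fixed manifold $\CO$, viewed in the chart $\Hom(T,T')$, for all small $x$. Let
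$\Bbbk$ be the field generated by the data of these coordinates and the Taylor
coefficients of $y$ of order at most $s_0$. For
$\gamma\in\mathrm{Aut}(\BC/\Bbbk)$, the conjugate $Y^\gamma$ is locally the graph
of a map $y^\gamma$ with the same properties and the same $s_0$-jet. If
$y\ne y^\gamma$, the lowest homogeneous term $h$ of $y-y^\gamma$ has degree
greater than $s_0$. Substituting $dy$ and $dy^\gamma$ in the local equations of
$\CO$ and subtracting, we find $dh(x)\in\CA$ for all $x$, a contradiction. So
$Y^\gamma=Y$ for all $\gamma$. Hence $Y$ is defined over $\Bbbk$ and is confined.
\end{proof}

\subsection{The general case}

Call a nonempty partition \emph{mobile} if it is a row, a column, or of the form
$(p^{q-1},p-1)$ with $p,q\ge2$.

\begin{thm}\label{structure}
Let $Y$ be of type $\lambda\neq\emptyset$.
\begin{enumerate}
\item If $\lambda=(p^{q-1},p-1)$ with $p,q\ge2$, then $Y$ is confined or is a
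scroll.
\item If $\lambda$ is not mobile, then $Y$ is confined.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use induction on $p+q$, starting from Proposition \ref{twoone}. By
duality we may assume that $p\ge3$. Then $\lambda^+=((p-1)^{q-1},p-2)$. If $Y^+$
is confined, so is $Y$. Otherwise $Y^+$ is a scroll $\Sigma_q(\Gamma)$. By Lemma
\ref{lift}, $Y$ is confined or lies in the scroll $\Sigma_q(\Gamma)$ of
$Gr(k,V)$, which has the same dimension as $Y$.

(2) Both $\lambda^+$ and $\lambda^-$ are nonempty. By Lemma \ref{transform} and
induction on $|\lambda|$, we may assume that both are mobile. We claim that
$\lambda$ is then a hook, $(2,2)$ or $(3,2,1)$.

Suppose that $\lambda$ is not a hook, so $\lambda_2\ge2$. Then $\lambda^+$ is
not a row and $\lambda^-$ is not a column. If $\lambda^+$ is a column, then
$\lambda_1=\lambda_2=2$, and $\lambda^-$ is $(2)$ or $(2^{q-1},1)$. The latter
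would make $\lambda$ mobile, so $\lambda=(2,2)$. The case where $\lambda^-$ is a
row is dual. Otherwise $\lambda=(a,p^{q-1},p-1)$ with $p,q\ge2$, and $a>p$
because $\lambda$ is not mobile. Then $\lambda^+=(a-1,(p-1)^{q-1},p-2)$ is
mobile only if $a=3$ and $p=q=2$. This proves the claim.

If $\lambda=(2,2)$, then $Y$ is a Schubert variety, because $\sigma_{(p^q)}$ is
Schur rigid for $p,q\ge2$ (\cite{B}, \cite{Ho}).

Let $\lambda=(p,1^s)$ be a hook. We have $p\ge2$, $s\ge1$ and
$\lambda\ne(2,1)$, so by duality we may assume that $p\ge3$. By Proposition
\ref{row}, $Y^+=\Sigma_1(Z)$ with $\dim Z=n-k-p$. As in the proof of that
proposition, every $E\in Y$ meets $Z$. Now Lemma \ref{fixed} applies with $l=1$.

Let $\lambda=(3,2,1)$. Then $Y^+$ is of type $(2,1)$, and we may assume that it
is a scroll $\Sigma_2(\Gamma)$ with $\Gamma\subset Gr(n-k-1,V)$. By Lemma
\ref{lift} we may assume that $Y\subset\Sigma_2(\Gamma)$. The $2$-planes
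contained in members of $\Gamma$ form an irreducible variety of dimension at
most $1+2(n-k-3)=2(n-k)-5$. So Lemma \ref{fixed} applies with $l=2$.
\end{proof}

\section{Iitaka dimension}

\subsection{Counting on the space of leaves}

Fix $f$ and $q$ such that the leaves $\Sigma_q(F)\subset Gr(k,V)$ are nonempty
of codimension $b\ge1$. Let $M=Gr(f,V)\subset\PP^R$ be the Pl\"ucker embedding,
and let $0\le j<b$.

\begin{prop}\label{count}
{\rm(1)} If $Z\subset M$ is irreducible of dimension $j$ and degree $d$, then
$$\tau(\Sigma_q(Z))\le C\,d^{\,b/(b-j)}.$$

{\rm(2)} Any $N$ points of $Gr(k,V)$ lie on $\Sigma_q(Z)$ for some closed set
$Z\subset M$ of pure dimension $j$ and degree at most $CN^{(b-j)/b}$.
\end{prop}

In (1) we cut down successively by hypersurfaces of least degree, a device
familiar from interpolation theory and incidence geometry (\cite{CP},
\cite{Wa}). For points instead of leaves, bounds of this order are in \cite{L1}.

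\begin{proof}
(1) Write $H_W$ for the Hilbert function of $W\subset\PP^R$. We use Chardin's
bound $H_Z(s)\le d\binom{s+j}{j}$ (\cite{C}), and the bound
$H_W(s)\ge\binom{s+w}{w}$ for $w=\dim W$, which comes from a finite projection
to $\PP^w$.

Let $W\supset Z$ be an irreducible subvariety of $M$ of dimension $w\ge b$,
defined over an algebraically closed field $\Bbbk\subset\BC$. Let $s$ be the
least degree of a form which vanishes on $Z$ but not on $W$. Then
$$\frac{s^w}{w!}\le H_W(s-1)=H_Z(s-1)\le ds^j.$$
So $s\le Cd^{1/(b-j)}$, and
$$H_W(s)\le(R+1)H_W(s-1)\le(R+1)ds^j\le Cd^{\,b/(b-j)}.$$
Modulo the ideal of $W$, the form is a linear combination of $H_W(s)$ monomials.
Adjoin its coefficients to $\Bbbk$ and take the algebraic closure. Over the new
field there is an irreducible variety of dimension $w-1$ containing $Z$, namely
a component of the zero set of the form on $W$.

Start from $W=M$. After at most $\dim M$ steps we reach a variety $W\supset Z$
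of dimension $b-1$, defined over a field of transcendence degree at most
$Cd^{b/(b-j)}$. The set $\Sigma_q(W)$ is closed, is defined over the same field,
and has codimension at least one.

(2) Put $s=\lceil bN^{1/b}\rceil$, so that $\binom{s+b}{b}\ge N$. Then $N$
general points of $\PP^b$ impose independent conditions on forms of degree $s$,
and their ideal is generated in degrees at most $s+1$. They therefore lie on a
complete intersection of dimension $j$ and degree $(s+1)^{b-j}$. Since the Chow
variety is complete, any $N$ points of $\PP^b$ lie on an effective $j$-cycle of
this degree.

Let $M'\subset M$ be a smooth linear section of dimension $b$, and let
$\pi:M'\to\PP^b$ be a finite linear projection. For each given point $E_i$, the
set $\{F\mid E_i\in\Sigma_q(F)\}$ has codimension $b$ in $M$, so it contains a
point $F_i$ of $M'$. Take for $Z$ the inverse image under the flat map $\pi$ of
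a cycle as above through the points $\pi(F_i)$.
\end{proof}

\subsection{Proof of the formula for $\kappa$}

\begin{prop}\label{single}
Let $\lambda\ne\emptyset$ and $\theta_\lambda=|\lambda|/b(\lambda)$.
\begin{enumerate}
\item An irreducible $Y$ of class $d\sigma_\lambda$ satisfies
$\tau(Y)\le Cd^{1/\theta_\lambda}$.
\item Any $N$ points of $Gr(k,V)$ lie on an effective cycle of class
$d\sigma_\lambda$ with $d\le CN^{\theta_\lambda}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\lambda$ is not mobile, then $\theta_\lambda=1$. In this case (1) follows
from Theorem \ref{structure}, and for (2) we take one Schubert variety through
each point.

Let $\lambda$ be mobile. By duality we may assume that it is $(1)$, or $(p)$ with
$p\ge2$, or $(p^{q-1},p-1)$. In the corresponding case of Example
\ref{families}, the leaves have codimension $b=b(\lambda)$, the space of leaves
$Z$ has dimension $j=b-|\lambda|$, and $[\Sigma_q(Z)]=d\sigma_\lambda$ with $d$
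a fixed multiple of $\deg Z$. By Proposition \ref{row} and Theorem
\ref{structure}, every $Y$ of type $\lambda$ is confined or has this form. Both
assertions now follow from Proposition \ref{count}.
\end{proof}

The following statement contains both parts of the Theorem in the introduction.

\begin{thm}\label{main}
Let $\alpha=\sigma_{\lambda^1}\times\cdots\times\sigma_{\lambda^r}$ be a
Schubert class of codimension $c>0$ on a product of Grassmannians, and let
$\theta=\min\{1,\sum_{\lambda^i\ne\emptyset}\theta_{\lambda^i}\}$. Then
$$C^{-1}d^{1/\theta}\le\mc(d\alpha)\le Cd^{1/\theta}\qquad\text{for all }d\ge1.$$
Consequently $\kappa(\alpha)=c/\theta$.
\end{thm}

\begin{proof}
Put $\Theta=\sum_{\lambda^i\neq\emptyset}\theta_{\lambda^i}$. Given $N$ points,
apply Proposition \ref{single}(2) to their projections and form the product.
This is a cycle of class $d\alpha$ through the points, with $d\le CN^\Theta$. A
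union of Schubert varieties gives one with $d=N$. We can increase $d$ at will by
adding Schubert varieties, so the lower bound follows.

Let $Y$ be irreducible of class $d\alpha$, and write $Y=\prod Y_i$ and
$d=\prod d_i$ as in Lemma \ref{product}. For $\lambda^i\ne\emptyset$ we have
$\tau(Y)\le\tau(Y_i)$, so $\tau(Y)^{\theta_{\lambda^i}}\le Cd_i$ by Proposition
\ref{single}(1). Multiplying these inequalities gives
$\tau(Y)\le Cd^{1/\Theta}\le Cd^{1/\theta}$.

Finally let $N\le\mc(d\alpha)$. Some effective cycle of class $d\alpha$ contains
$N$ independent points. Its components have classes $e_a\alpha$ with
$\sum_ae_a\le d$. Since $\theta\le1$, Lemma \ref{tau} gives
$$N\le C\sum_ae_a^{1/\theta}\le Cd^{1/\theta}.\qedhere$$
\end{proof}

\begin{exam}\label{counter}
On $\PP^2\times\PP^3$, an irreducible representative of
$d\,\sigma_1\times\sigma_1$ is the product of a curve of degree $d_1$ and a
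surface of degree $d_2$, with $d=d_1d_2$. To pass through $N$ independent
points, it needs $d_1$ of order at least $N^{1/2}$ and $d_2$ of order at least
$N^{1/3}$, and these orders suffice. Hence $\mc(d\,\sigma_1\times\sigma_1)$
grows like $d^{6/5}$, and $\kappa=12/5$. This argument uses only Lemmas
\ref{tau} and \ref{product}.

On $\PP^2\times\PP^m$ with $m\ge3$ we get $\kappa=4m/(m+2)$. So already in
codimension two, the Iitaka dimension takes infinitely many values between $2$
and $4$, with unbounded denominators.
\end{exam}

\begin{rk}
Non-integral values also occur on flag varieties of simple groups. Let $X$ be the
variety of flags $E_1\subset E_4\subset\BC^6$, let $h_1$ and $h_4$ be the
hyperplane classes of $\PP^5$ and $Gr(4,6)$, and let $Y\subset X$ be irreducible
of class $d\,h_1h_4$, a multiple of a Schubert class. Since $h_1^6=h_4^9=0$, the
two projections of $Y$ lie in irreducible hypersurfaces $D_1$ and $D_4$, of
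classes $d_1h_1$ and $d_4h_4$.

For a general $3$-plane $E_3$, the flags $E_1\subset E_3\subset E_4$ form a
$\PP^2\times\PP^2$. On the first factor $D_1$ cuts an irreducible curve of
degree $d_1$. On the second $D_4$ cuts a reduced curve of degree $d_4$, whose
components are permuted transitively by monodromy. The variety $Y$ cuts a
nonempty invariant union of components of the product of these curves, hence the
whole product. So $d=d_1d_4$. The proof of Theorem \ref{main} now gives
$\theta=\frac15+\frac18$ and $\kappa(h_1h_4)=80/13$.
\end{rk}

\begin{rk}
All the values found here are rational, and the smallest counterexample has
dimension five. We do not know whether the Iitaka dimension of a cycle class is
always rational, or whether it is always an integer on fourfolds.
\end{rk}

\end{document}
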